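\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\pat}{\partial_t}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Dissipative SQG with measure data]{On the dissipative surface quasi-geostrophic equation with measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical and supercritical surface quasi-geostrophic equations have a global solution for every nonnegative finite measure, every integrable function, and every difference of nonnegative finite measures with disjoint compact supports. The Hamiltonian of the datum may be infinite. For nonnegative measures, a local lower bound for the fractional Fisher information extends the result to more singular velocities. We also identify the solution issued from a Dirac mass and find the sharp speed of a system of $n$ equal point vortices.
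\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the Cauchy problem for
\begin{equation}\label{sqg}
\left\{\begin{aligned}
&\pat\theta+u\cdot\nabla\theta+\Lambda^\alpha\theta=0,\\
&u=\nabla^\perp\Lambda^{\beta-2}\theta,
\end{aligned}\right.\quad\text{ for }x\in\RR^2,\ t>0,
\end{equation}
when the initial datum is a finite measure $\mu$. Here $\Lambda=(-\Delta)^{1/2}$, $0<\alpha<2$ and $0<\beta<2$.

For $\beta=1$, \eqref{sqg} is the dissipative surface quasi-geostrophic (SQG) equation, which describes the temperature on the boundary of a rotating stratified fluid (see Constantin, Majda \& Tabak \cite{CMT}). It is called critical if $\alpha=1$ and supercritical if $\alpha<1$. Other values of $\beta$ give the generalized SQG equations (see Chae, Constantin, C\'ordoba, Gancedo \& Wu \cite{CCCGW}). The limiting case $\beta=0$, $\alpha=2$ is the vorticity form of the Navier-Stokes equations.

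We show that every nonnegative finite measure generates a global solution as soon as $\alpha>\beta-1$. For the SQG equation this allows every order of dissipation, and in that case we also treat data of both signs, among them all finite configurations of point vortices.

The proofs rest on two tools. The first is a family of test functions that depend on the solution and do not feel the nonlinearity in the regions where the solution is concentrated. The second is a local lower bound for the fractional Fisher information
\begin{equation}\label{fisher}
\cI(\rho)=\int_{\RR^2}\Lambda^\alpha\rho\,\log(1+\rho)\,dx,
\end{equation}
which controls the nonlinearity everywhere else.

\subsection*{Motivation}
\subsubsection*{Point vortices and vortex sheets}
The planar Navier-Stokes equations can be started from any finite measure. Existence is due to Cottet \cite{Cottet} and Giga, Miyakawa \& Osada \cite{GMO}, and uniqueness to Gallagher \& Gallay \cite{GG}. It is natural to ask for the corresponding existence theorem for \eqref{sqg}. The difficulty is that the usual weak formulation is controlled by the Hamiltonian
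$$
\|\theta\|_{\dot H^{\beta/2-1}}^2=c_\beta\iint\frac{\theta(x)\theta(y)}{|x-y|^{\beta}}\,dxdy.
$$
When $\beta\geq1$, this is infinite for every nonzero nonnegative measure carried by a curve of finite length. Thus both point vortices and vortex sheets lie outside the finite energy theory.

\subsubsection*{The initial layer}
Whatever the drift, the dissipation gives $\|\theta(t)\|_{L^\infty}\leq C\|\mu\|t^{-2/\alpha}$, so approximate solutions are compact for $t>0$. The problem is to show that the limit attains the datum. The Hamiltonian is $O(t^{-\beta/\alpha})$, and the fractional heat kernel shows that this cannot be improved. If $\alpha>\beta$, this is integrable in time, and existence for every finite measure is elementary. If $\alpha\leq\beta$, which includes the critical SQG equation, these bounds do not prevent the approximations from rearranging their mass in a vanishing time. This is what we have to exclude.

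\subsection*{Prior results on rough initial data}
Resnick \cite{Resnick} constructed global weak solutions of the SQG equation in $L^2$. Marchand \cite{Marchand} reached $L^p$ with $p>4/3$ and, with dissipation, $\dot H^{-1/2}$. Kumar \cite{Kumar} recently extended the latter result to \eqref{sqg} with data in $\dot H^{\beta/2-1}$. For the inviscid equation, the endpoint spaces $L^{4/3}$ and $L^{4/3,2}$ were obtained by De Rosa, Latocca \& Park \cite{DLP} and by Constantin, Ignatova \& Nguyen \cite{CIN}. All these data have finite Hamiltonian. For the critical equation, global regularity is due to Kiselev, Nazarov \& Volberg \cite{KNV} and Caffarelli \& Vasseur \cite{CV}, and Lazar \cite{Lazar} treated bounded data of infinite energy.

Large measures have been considered for less singular velocities. Zhang \cite{Zhang} studied McKean-Vlasov equations with Brownian noise and supercritical kernels, and Chen \& Zhang \cite{CZ} solved the fractional Navier-Stokes equations ($\beta=0$) with a probability measure as initial vorticity. We are not aware of an existence theorem for general measures, or general integrable functions, when $\beta\geq1$ and $\alpha\leq\beta$.

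For point vortices of one sign, bounds on the trajectories that do not depend on the initial positions can be found in Marchioro \& Pulvirenti \cite{MP} and Godard-Cadillac \cite{GC} (see also Donati \& Godard-Cadillac \cite{DGC}). They are proved by induction on clusters, and their constants depend on the number of vortices.

\subsection*{Plan of the paper}
Section \ref{sec2} contains the statements and section \ref{sec3} fixes the setting. The estimates for the nonlinear term are proved in section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} give the existence of solutions for nonnegative and for signed data. Section \ref{sec7} deals with the Dirac mass and section \ref{sec8} with point vortices. Appendix \ref{app} collects what we need on the linear equation.

\section{Results and discussion}\label{sec2}
\subsection*{Results regarding the nonlinear term}
Let $c_\beta|z|^{-\beta}$ be the kernel of $\Lambda^{\beta-2}$. For $\epsilon\geq0$ we set
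$$
K_\epsilon(z)=c_\beta\nabla^\perp(|z|^2+\epsilon^2)^{-\beta/2}.
$$
This field is a radial function times $z^\perp$, and $|K_\epsilon(z)|\leq C|z|^{-1-\beta}$. As in Delort \cite{Delort} and Schochet \cite{Schochet}, we write $\int\rho\,(K_\epsilon*\rho)\cdot\nabla\psi\,dx$ in the symmetric form
$$
\cN_\epsilon(\rho,\psi)=\frac12\iint K_\epsilon(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y))\rho(x)\rho(y)\,dxdy.
$$
We work in the space $X=L^1\cap\bigcap_{k\geq0}H^k$. For $0\leq\rho\in X$, exchanging variables in \eqref{fisher} gives $\cI(\rho)=\iint e_\rho\,dxdy$, where
$$
e_\rho(x,y)=\frac{k_\alpha}{2}\,\frac{(\rho(x)-\rho(y))\big(\log(1+\rho(x))-\log(1+\rho(y))\big)}{|x-y|^{2+\alpha}}\geq0
$$
and $k_\alpha$ is the constant in \eqref{lap} below. Granero-Belinch\'on \cite[Lemma 1]{G} bounded the square of a $\dot W^{s,1}$ norm by the mass times the fractional Fisher information (see also Bae \& Granero-Belinch\'on \cite{BG}). We need a version at a single scale in which only the local mass appears. It follows from the same Cauchy-Schwarz argument.

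\begin{lem}\label{lemfisher}
Let $0\leq\rho\in X$, let $B$ be a disc of radius $r$, and let $\langle\rho\rangle_B$ be the mean of $\rho$ on $B$. Then
$$
\left(\int_B|\rho-\langle\rho\rangle_B|\,dx\right)^2\leq C(\alpha)\,r^\alpha\left(r^2+\int_B\rho\,dx\right)\int_B\int_Be_\rho\,dxdy.
$$
\end{lem}

The kernel of $\cN_\epsilon$ vanishes when $\psi(x)=a+b\cdot x+c|x|^2$, which reflects the conservation of the center of mass and of the moment of inertia. We ask the kernel to vanish wherever $\rho$ is more concentrated than a curve.

\begin{defi}\label{adapted}
Let $A\geq1$ and $\rho\geq0$. A compactly supported function $\psi\in C^{1,1}$, with $|\psi|,|\nabla\psi|,|D^2\psi|\leq10$, is $A$-adapted to $\rho$ if
$$
\int_{B(x,4r)}\rho\,dz\leq Ar
$$
whenever $|x-y|\leq r\leq1$ and $(x-y)^\perp\cdot(\nabla\psi(x)-\nabla\psi(y))\neq0$.
\end{defi}

\begin{lem}\label{lemnonlinear}
Let $0\leq\rho\in X$ with $\|\rho\|_{L^1}\leq M$, let $\psi$ be $A$-adapted to $\rho$, and let $\epsilon\geq0$. If $0<\gamma<1$ and $\alpha\gamma>\beta-1$, then
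\begin{equation}\label{Nfisher}
|\cN_\epsilon(\rho,\psi)|\leq C(\alpha,\beta,\gamma,M)\,A\left(1+\cI(\rho)^\gamma\right).
\end{equation}
If $\beta=1$, we also have
\begin{equation}\label{Nlog}
|\cN_\epsilon(\rho,\psi)|\leq C(M)\,A\log(e+\|\rho\|_{L^\infty}).
\end{equation}
\end{lem}

The next lemma says that adapted test functions suffice to follow the motion of a nonnegative density. From now on
$$
\phi(x)=\tfrac12(1-|x|^2)_+^2 .
$$

\begin{lem}\label{lemtest}
Let $0\leq\rho\in C([0,T];X)\cap C^1([0,T];L^2)$ with $\|\rho(t)\|_{L^1}\leq M$, where $M\geq1$. Let $A\geq160M$ and $x_0\in\RR^2$. Then there are functions $\psi_t$, supported in $B(x_0,2)$ and $A$-adapted to $\rho(t)$, such that
$$
|\phi*(\rho(T)-\rho(0))(x_0)|\leq\frac{80M^2}{A}+\int_0^T\left|\int\psi_t\,\pat\rho\,dx\right|dt.
$$
\end{lem}

\subsection*{Results regarding equation (\ref{sqg})}
\begin{defi}\label{weaksol}
Let $\mu$ be a finite signed measure. A function
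$$
\theta\in L^\infty(0,\infty;L^1)\cap L^\infty_{loc}((0,\infty);L^\infty)
$$
is a global weak solution of \eqref{sqg} with datum $\mu$ if
$$
\int\varphi\,(\theta(t)-\theta(s))\,dx=\int_s^t\left(\cN_0(\theta,\varphi)-\int\theta\Lambda^\alpha\varphi\,dx\right)dt'
$$
for all $0<s<t$ and $\varphi\in C_c^\infty(\RR^2)$, and if $\theta(t)\to\mu$ narrowly (that is, against bounded continuous functions) as $t\to0$.
\end{defi}

For $\beta=1$ we have $\theta(t),u(t)\in L^2$, so this is the usual distributional formulation on $t>0$. The solutions we construct satisfy
\begin{equation}\label{bounds}
\|\theta(t)\|_{L^1}\leq\|\mu\|,\qquad\|\theta(t)\|_{L^\infty}\leq C(\alpha)\|\mu\|\,t^{-2/\alpha}.
\end{equation}

\begin{teo}\label{positive}
Let $0<\alpha,\beta<2$ with $\alpha>\beta-1$. For every nonnegative finite measure $\mu$, equation \eqref{sqg} has a nonnegative global weak solution with datum $\mu$ satisfying \eqref{bounds}. Moreover, for $0<\sigma<\frac12\big(1-\frac{(\beta-1)_+}{\alpha}\big)$,
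$$
\|\phi*(\theta(t)-\mu)\|_{L^\infty}\leq C(\alpha,\beta,\sigma,\|\mu\|)\,t^\sigma,\qquad0<t\leq1.
$$
\end{teo}

This improves the elementary range $\alpha>\beta$ by a full derivative. For the SQG equation the sign condition can be localized.

\begin{teo}\label{signed}
Let $\beta=1$ and $0<\alpha<2$. Assume that either
\begin{enumerate}
\item $\mu=\mu^+-\mu^-+f$, where $\mu^\pm$ are nonnegative finite measures with disjoint compact supports and $f\in L^1\cap L^p$ for some $p>2/\alpha$, or
\item $\mu\in L^1$.
\end{enumerate}
Then \eqref{sqg} has a global weak solution with datum $\mu$ satisfying \eqref{bounds}.
\end{teo}

The first class contains any finite family of point vortices and disjoint compact one-signed sheets, with arbitrary strengths and signs. By inner regularity, it is dense in the finite signed measures for the total variation norm.

\begin{remark}
When $\alpha=\beta=1$, the velocities of our approximate solutions are bounded in $BMO$ away from $t=0$. The regularity theory of \cite{CV} then shows that the solutions above are classical for $t>0$. We do not use this fact.
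\end{remark}

Let $P_t$ be the kernel of $e^{-t\Lambda^\alpha}$. Since it is radial, $mP_t$ solves \eqref{sqg} for every $m$. The following result is the analogue, for nonnegative solutions, of the uniqueness of the Oseen vortex proved by Gallay \& Wayne \cite{GW} and Gallagher, Gallay \& Lions \cite{GGL}.

\begin{teo}\label{dirac}
Let $\beta=1$, $0<\alpha<2$ and $m>0$. Let $0\leq\theta_n\in C([0,T];X)$ solve \eqref{sqg}, or its regularization \eqref{reg} with $\epsilon_n\to0$. If $\theta_n(0)\to m\delta_0$ narrowly, then $\theta_n(t)\rightharpoonup mP_t$ in $L^2$ for every $0<t\leq T$. In particular, $mP_t$ is the only nonnegative solution in $C((0,T];X)$ with datum $m\delta_0$.
\end{teo}

\subsection*{Results regarding point vortices}
Our last result shows that, without dissipation, the gain of one derivative is exact. Consider $n\geq2$ distinct points moving according to
\begin{equation}\label{pv}
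\dot x_i=\frac1n\sum_{j\neq i}K_0(x_i-x_j),\qquad\mu_t=\frac1n\sum_i\delta_{x_i(t)}.
\end{equation}
The motion is global because $\sum_{i<j}|x_i-x_j|^{-\beta}$ is conserved. Set
$$
d(\mu,\nu)=\sup_{|e|=1,\ s\in\RR}\left|\int(s-x\cdot e)_+\,d(\mu-\nu)\right|,\qquad L_n=\int_{1/n}^1r^{-\beta}dr.
$$

\begin{teo}\label{vortices}
There are constants $0<c<C$, depending only on $\beta$, such that for all $n\geq2$ and $t>0$
$$
c\,(L_nt)^{\frac1{2+\beta}}\leq\sup d(\mu_t,\mu_0)\leq C\,(L_nt)^{\frac1{2+\beta}},
$$
where the supremum is taken over all initial positions. In particular, the curves $\mu_t$ are equicontinuous, uniformly in $n$ and in the initial positions, if and only if $\beta<1$.
\end{teo}

\begin{remark}
We do not treat arbitrary signed measures when $\alpha\leq\beta$, nor uniqueness for general data. We also do not prove that the condition $\alpha>\beta-1$ is necessary, although Theorem \ref{vortices} suggests it. Indeed, for $\beta>1$ a segment of vortices with spacing $t^{1/\alpha}$ rotates at a rate at least $ct^{-(\beta-1)/\alpha}$, which is not integrable when $\alpha\leq\beta-1$.
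\end{remark}

\section{Preliminaries}\label{sec3}
\subsection*{Notation}
The total variation of $\mu$ is $\|\mu\|$, and $B(x,r)$ is an open disc. We abbreviate $\rho(E)=\int_E\rho\,dx$ and $\rho(t,E)=\int_E\rho(t,x)\,dx$. Constants $C$ may depend on the fixed exponents and on a bound $M\geq1$ for the mass, but never on $\epsilon$. We use the representation
\begin{equation}\label{lap}
\Lambda^\alpha g(x)=\frac{k_\alpha}2\int\frac{2g(x)-g(x+z)-g(x-z)}{|z|^{2+\alpha}}\,dz,
\end{equation}
which shows that $\|\Lambda^\alpha g\|_{L^\infty}\leq C\|g\|_{W^{2,\infty}}$. Splitting the integral at a suitable value of $|x-y|$, we also find
\begin{equation}\label{Ncrude}
|\cN_\epsilon(\rho,\psi)|\leq C\|D^2\psi\|_{L^\infty}\|\rho\|_{L^1}^{2-\beta/2}\|\rho\|_{L^\infty}^{\beta/2}.
\end{equation}
When $\beta=1$ we have $K_\epsilon*g=\nabla^\perp\Lambda^{-1}e^{-\epsilon\Lambda}g$. The classical bounds for the Riesz transforms then give
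\begin{equation}\label{CZ}
\|K_\epsilon*g\|_{L^q}\leq C\frac{q^2}{q-1}\|g\|_{L^q},\qquad1<q<\infty.
\end{equation}

\subsection*{Regular solutions}
A \emph{regular drift} on $[0,T]$ is a divergence-free field that is continuous and bounded together with all its spatial derivatives. A \emph{regular solution} is a solution in $C([0,T];X)$. Given a regular drift $u$, we write $S(t,s)$ for the solution operator of $\pat+u\cdot\nabla+\Lambda^\alpha$. It preserves nonnegativity and the integral, and
\begin{equation}\label{decay}
\|S(t,s)g\|_{L^q}\leq C(t-s)^{-\frac2\alpha(\frac1p-\frac1q)}\|g\|_{L^p},\qquad1\leq p\leq q\leq\infty.
\end{equation}
The constant does not depend on $u$, and equals $1$ if $p=q$ (see Appendix \ref{app}).

We approximate \eqref{sqg} by
\begin{equation}\label{reg}
\pat\theta+u\cdot\nabla\theta+\Lambda^\alpha\theta=0,\qquad u=K_\epsilon*\theta.
\end{equation}
For $\epsilon>0$ all derivatives of $u$ are controlled by $\|\theta\|_{L^1}$. The usual iteration therefore gives a global regular solution for every datum in $X$. For $\epsilon=0$, \eqref{reg} means \eqref{sqg}. We write $\mu_\epsilon\in X$ for the convolution of $\mu$ with a smooth probability density supported in $B(0,\epsilon)$, $0<\epsilon\leq1$.

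\section{Proof of Lemmas \ref{lemfisher}, \ref{lemnonlinear} and \ref{lemtest}}\label{sec4}
\subsection{Proof of Lemma \ref{lemfisher}}
By the mean value theorem, for $a,b\geq0$,
$$
(a-b)^2\leq(1+a+b)(a-b)(\log(1+a)-\log(1+b)).
$$
Since $|x-y|\leq2r$ on $B\times B$, the Cauchy-Schwarz inequality gives
\begin{align*}
\left(\int_B|\rho-\langle\rho\rangle_B|\right)^2&\leq\frac1{|B|^2}\left(\int_B\int_B|\rho(x)-\rho(y)|\right)^2\\
&\leq\frac{Cr^{2+\alpha}}{|B|^2}\int_B\int_B(1+\rho(x)+\rho(y))\ \int_B\int_Be_\rho.
\end{align*}
The first double integral equals $|B|(|B|+2\rho(B))$, and the lemma follows.

\subsection{Proof of Lemma \ref{lemnonlinear}}
The region $|x-y|>1$ contributes at most $CM^2$. For $r=2^{-j}$, $j\geq0$, define
$$
H_r(x,y)=K_\epsilon(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y))\mathbf 1_{\{r/2<|x-y|\leq r\}}
$$
and $N_r=\iint H_r(x,y)\rho(x)\rho(y)\,dxdy$. The kernel $H_r$ is symmetric and $|H_r|\leq Cr^{-\beta}$. If $H_r(x,y)\neq0$ for some $y$, then $\rho(B(x,4r))\leq Ar$. Hence
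\begin{equation}\label{Nr1}
|N_r|\leq CMr^{-\beta}\min\{Ar,\ \|\rho\|_{L^\infty}r^2\}.
\end{equation}
For $\beta=1$, the sum over $r$ gives \eqref{Nlog}.

To prove \eqref{Nfisher} we use a second cancellation:
\begin{equation}\label{cancel}
\int H_r(x,y)\,dy=0\quad\text{for every }x.
\end{equation}
Indeed, on each circle centered at $x$, $H_r(x,\cdot)$ is a constant multiple of the tangential derivative of $y\mapsto\nabla\psi(x)\cdot y-\psi(y)$. Let $\bar\rho(x)=\langle\rho\rangle_{B(x,r)}$. The expression
$$
R(x,y)=(\rho(x)-\bar\rho(y))(\rho(y)-\bar\rho(x))+\tfrac12(\bar\rho(x)-\bar\rho(y))^2
$$
differs from $\rho(x)\rho(y)$ by an integrable function of $x$ plus an integrable function of $y$. By \eqref{cancel} and symmetry, $N_r=\iint H_rR\,dxdy$.

Tile the plane by squares $Q$ of side $r$. Let $B_Q$ be the concentric disc of radius $3r$, and let $o_Q=\int_{B_Q}|\rho-\langle\rho\rangle_{B_Q}|\,dx$. If $x\in Q$ and $|x-y|\leq r$, then $B(x,r)$ and $B(y,r)$ lie in $B_Q$. Thus $\bar\rho(x)$ and $\bar\rho(y)$ are within $o_Q/(\pi r^2)$ of $\langle\rho\rangle_{B_Q}$, and
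$$
\int_Q\int_{B(x,r)}|R(x,y)|\,dydx\leq Co_Q^2.
$$
If $H_r(x,y)\neq0$ for some $x\in Q$, then $\rho(B_Q)\leq\rho(B(x,4r))\leq Ar$. For such squares, Lemma \ref{lemfisher} gives
$$
o_Q^2\leq CAr^{1+\alpha}\int_{B_Q}\int_{B_Q}e_\rho\,dxdy.
$$
The discs $B_Q$ have bounded overlap, so $|N_r|\leq CAr^{1-\beta+\alpha}\cI(\rho)$. Interpolating with \eqref{Nr1}, we obtain
$$
|N_r|\leq CAr^{1-\beta+\alpha\gamma}\cI(\rho)^\gamma.
$$
This is summable because $\alpha\gamma>\beta-1$.

\subsection{Proof of Lemma \ref{lemtest}}
We use a sup-convolution and the one-dimensional form of the Alexandrov-Bakelman-Pucci contact argument (see Caffarelli \& Cabr\'e \cite{CC}). Take $x_0=0$ and $\kappa=A/160\geq M$. Define
\begin{equation}\label{U}
U(t,s)=\int(s-|x|^2)_+\,\rho(t,x)\,dx,\qquad s\in\RR.
\end{equation}
This function is convex and $C^1$ in $s$, with $0\leq\partial_sU\leq M$. Furthermore $\int_0^1U(t,b)\,db=\int\phi\rho\,dx$ and, for $h>0$,
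\begin{equation}\label{second}
\begin{aligned}
U(t,s+2h)+U(t,s-2h)-2U(t,s)&=\int\big(2h-\big||x|^2-s\big|\big)_+\rho\,dx\\
&\geq h\,\rho\big(t,\{||x|^2-s|\leq h\}\big).
\end{aligned}
\end{equation}
For $0\leq b\leq1$ set
$$
V(t,b)=\max_{s\in\RR}\left(U(t,s)-\frac\kappa2(s-b)^2\right),
$$
and let $s_t(b)$ be the largest maximizer. We have
\begin{equation}\label{VU}
0\leq V(t,b)-U(t,b)\leq\frac{M^2}{2\kappa},\qquad s_t(b)=b+\frac{\partial_sU(t,s_t(b))}\kappa\in[0,2].
\end{equation}
Let $b<b'$. Adding the two maximality inequalities gives $s_t(b)\leq s_t(b')$. By convexity and \eqref{VU}, this improves to
\begin{equation}\label{expand}
s_t(b')-s_t(b)\geq b'-b.
\end{equation}
We define
$$
\psi_t(x)=\Psi(|x|^2),\qquad\Psi(a)=\int_0^1(s_t(b)-a)_+\,db.
$$
The derivative $\Psi'(a)=-|\{b:s_t(b)>a\}|$ is $1$-Lipschitz by \eqref{expand}, and $\Psi$ vanishes for $a\geq2$. So $\psi_t$ is supported in $B(0,2)$ and satisfies the bounds in Definition \ref{adapted}.

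Since $(x-y)^\perp\cdot x=(x-y)^\perp\cdot y$,
$$
(x-y)^\perp\cdot(\nabla\psi_t(x)-\nabla\psi_t(y))=2\,(x-y)^\perp\cdot x\,\big(\Psi'(|x|^2)-\Psi'(|y|^2)\big).
$$
Suppose that this is not zero and that $|x-y|\leq r\leq1$. Then some $s=s_t(b)$ lies between $|x|^2$ and $|y|^2$. Every $z\in B(x,4r)$ satisfies $||z|-\sqrt s|\leq5r$, and hence $||z|^2-s|\leq40r$. By maximality, the left-hand side of \eqref{second} is at most $4\kappa h^2$ at this $s$. With $h=40r$ we get $\rho(t,B(x,4r))\leq160\kappa r=Ar$. Thus $\psi_t$ is $A$-adapted to $\rho(t)$.

Finally, let $F(t)=\int_0^1V(t,b)\,db$. Using $s_t(b)$ as a competitor at time $t'$, we find
$$
F(t')-F(t)\geq\int\psi_t\,(\rho(t')-\rho(t))\,dx\quad\text{for all }t,t'.
$$
Consequently $F$ is Lipschitz, and $F'(t)=\int\psi_t\pat\rho\,dx$ at every interior point of differentiability. By \eqref{VU}, $0\leq F-\int\phi\rho\,dx\leq80M^2/A$. This proves the lemma.

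\section{Proof of Theorem \ref{positive}: Nonnegative measures}\label{sec5}
We first reduce existence to an estimate on the initial layer.

\begin{prop}\label{compact}
Let $\theta_n$ be regular solutions of \eqref{reg} with $0\leq\epsilon_n\to0$. Assume that $\theta_n(0)\to\mu$ narrowly, that $\limsup\|\theta_n(0)\|_{L^1}\leq\|\mu\|$, and that
\begin{equation}\label{layer}
\lim_{t\to0}\limsup_{n\to\infty}|\phi*(\theta_n(t)-\theta_n(0))(x_0)|=0\quad\text{for every }x_0\in\RR^2.
\end{equation}
Then a subsequence converges, weakly in $L^2$ for every $t>0$, to a weak solution with datum $\mu$ satisfying \eqref{bounds}. The same holds on a bounded time interval.
\end{prop}

\begin{proof}
By \eqref{decay} and \eqref{Ncrude}, $|\frac d{dt}\int\varphi\theta_n\,dx|\leq C_\varphi(1+t^{-\beta/\alpha})$ for $\varphi\in C_c^\infty$. The Arzel\`a-Ascoli theorem gives a subsequence with $\theta_n(t)\rightharpoonup\theta(t)$ in $L^2$ for every $t>0$. The limit satisfies \eqref{bounds}.

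Fix $t>0$ and $0<r<1$. In $\cN_{\epsilon_n}(\theta_n(t),\varphi)$, the regions $|x-y|<r$ and $|x-y|>1/r$ contribute at most $C_\varphi(t^{-2/\alpha}r^{2-\beta}+r^{1+\beta})$. In the remaining region the kernels have a common compact support and converge uniformly, while $\theta_n(t)\otimes\theta_n(t)$ converges weakly in $L^2(\RR^4)$. Hence $\cN_{\epsilon_n}(\theta_n(t),\varphi)\to\cN_0(\theta(t),\varphi)$. The weak formulation follows by dominated convergence in time.

Let $\nu$ be a weak-$*$ limit point of $\theta(t)$ as $t\to0$. By \eqref{layer}, $\phi*\nu=\phi*\mu$. The Fourier transform of $\phi$ is real analytic, so it is nonzero on a dense set, and therefore $\nu=\mu$. Since $\|\theta(t)\|_{L^1}\leq\|\mu\|$, no mass escapes to infinity and the convergence is narrow.
\end{proof}

Now let $\theta\geq0$ be any regular solution of \eqref{reg}, with $\epsilon\geq0$ and mass at most $M$. Fix $\gamma$ with $(\beta-1)_+/\alpha<\gamma<1-2\sigma$, and let $0<T\leq1$.

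\textbf{Step 1: Entropy dissipation.} Let $\Phi(z)=(1+z)\log(1+z)-z$, so that $0\leq\Phi(z)\leq z\log(1+z)$. Since $u$ is divergence free,
$$
\frac d{dt}\int\Phi(\theta)\,dx=-\cI(\theta).
$$
By \eqref{decay}, $\int_t^T\cI(\theta)\,dt'\leq M\log(1+CMt^{-2/\alpha})\leq C\log(e/t)$. H\"older's inequality on the intervals $[2^{-j}T,2^{1-j}T]$ yields
$$
\int_0^T\cI(\theta)^\gamma dt\leq C\sum_{j\geq1}(2^{-j}T)^{1-\gamma}\log(2^je/T)\leq CT^{1-\gamma}\log(e/T).
$$

\textbf{Step 2: The initial layer.} Let $\psi_t$ be given by Lemma \ref{lemtest}. By \eqref{Nfisher},
$$
\left|\int\psi_t\pat\theta\,dx\right|=\left|\cN_\epsilon(\theta,\psi_t)-\int\theta\Lambda^\alpha\psi_t\,dx\right|\leq CA\left(1+\cI(\theta)^\gamma\right).
$$
With $A=160MT^{-(1-\gamma)/2}$, Lemma \ref{lemtest} and Step 1 give
\begin{equation}\label{modulus}
\|\phi*(\theta(T)-\theta(0))\|_{L^\infty}\leq\frac CA+CAT^{1-\gamma}\log(e/T)\leq CT^\sigma.
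\end{equation}

\textbf{Step 3: Passing to the limit.} By \eqref{modulus}, the solutions of \eqref{reg} with data $\mu_\epsilon$ satisfy \eqref{layer} as $\epsilon\to0$. Proposition \ref{compact} provides the solution, and \eqref{modulus} passes to the limit.

\section{Proof of Theorem \ref{signed}: Data of both signs}\label{sec6}
In this section $\beta=1$. We have to show that the concentrated parts of opposite sign stay apart for a short time. As in heat kernel estimates for jump processes (see Carlen, Kusuoka \& Stroock \cite{CKS}), we remove the long jumps and use an exponential weight. Fix
$$
N_0=\frac2\alpha\left(2+\frac8\alpha\right),\qquad N=2\left(N_0+1+\frac2\alpha\right),\qquad\delta=\frac1{16N}.
$$
Let $J(z)=k_\alpha|z|^{-2-\alpha}\mathbf 1_{\{|z|>\delta\}}$ and $\lambda=\int J\,dz$, and let $L$ be the operator \eqref{lap} with the integral restricted to $|z|\leq\delta$. Then $L\rho+\lambda\rho=\Lambda^\alpha\rho+J*\rho$. For a regular drift $u$, consider
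\begin{equation}\label{trunc}
\pat\rho+u\cdot\nabla\rho+L\rho+\lambda\rho=0,\qquad0\leq\rho(0)\in X,\quad\|\rho(0)\|_{L^1}\leq M.
\end{equation}
The maximum principle gives $\rho\geq0$. Duhamel's formula and \eqref{decay} then give
\begin{equation}\label{sub}
\rho(t)\leq S(t,s)\rho(s),\qquad\|\rho(t)\|_{L^1}\leq M,\qquad\|\rho(t)\|_{L^\infty}\leq CMt^{-2/\alpha}.
\end{equation}

\subsection{Two localization lemmas}
The first lemma says that an almost empty disc stays almost empty. Radial test functions are classical in confinement estimates for the Euler equation (see Marchioro \cite{Marchioro} and Iftimie, Sideris \& Gamblin \cite{ISG}). Here the kernel is not locally integrable, so we estimate the flux only through a circle selected by a maximum principle.

\begin{lem}\label{hole}
Let $\frac12\leq\eta<1$ and $D\geq1$. There is $T_0=T_0(\alpha,\eta,M,D)>0$ with the following property. Let $0<T\leq T_0$, and let $\rho$ solve \eqref{trunc} on $[0,T]$ with $u=\pm K_\epsilon*\rho+v$, $\epsilon\geq0$. Assume that
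$$
\rho(0,B(x_0,1))\leq T^{2N},\qquad\|v(t)\|_{L^q(B(x_0,1))}\leq Dq\,t^{-\eta}\quad\text{for }q\geq2,\ 0<t\leq T.
$$
Then $\rho(T,B(x_0,1/2))\leq11MT^N$.
\end{lem}

\begin{proof}
Take $x_0=0$, let $U$ be as in \eqref{U}, and put $\ell=2N\log(1/T)$. We may assume $\ell\geq2$. The function
$$
Z(t)=\max\Big\{Me^{-\ell},\ \max_{0\leq s\leq1}e^{-\ell s}U(t,s)\Big\}
$$
is Lipschitz, and $Z(0)=Me^{-\ell}$ by hypothesis. For $s\geq1$ we always have $e^{-\ell s}U(t,s)\leq Mse^{-\ell s}\leq Me^{-\ell}$.

Consider a time $t$ at which $Z$ is differentiable and $Z(t)>Me^{-\ell}$. Then $e^{-\ell s}U(t,s)$ attains its maximum over $\RR$ at some $s\in(0,1)$. Write $U=U(t,s)$, $B=B(0,\sqrt s)$ and $m=\rho(t,B)=\partial_sU(t,s)$. We have
\begin{equation}\label{touch}
\frac{Z'}Z=\frac{\pat U}U,\qquad Me^{-\ell}\leq m=\ell U\leq M,\qquad U(t,s+h)\leq Ue^{\ell h}\quad(h\in\RR).
\end{equation}
Combining the last inequality with \eqref{second}, we get
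\begin{equation}\label{annulus}
\rho\big(t,\{||x|^2-s|\leq h\}\big)\leq Cm\ell h\quad\text{for }0<h\leq1/\ell.
\end{equation}
With $\zeta=(s-|x|^2)_+$, equation \eqref{trunc} gives $\pat U\leq I_1+I_2+I_3$, where
$$
I_1=2\left|\int_B\rho\,(K_\epsilon*\rho)\cdot x\,dx\right|,\qquad I_2=2\int_B\rho|v|\,dx,\qquad I_3=-\int\zeta L\rho\,dx.
$$

To bound $I_1$ we may assume $\epsilon>0$, as the bound is uniform. The function $K_\epsilon(x-y)\cdot x$ is antisymmetric in $(x,y)$, so $B\times B$ does not contribute. With $E_r=\{x\in B:|x|>\sqrt s-r\}$,
$$
I_1\leq C\int_B\int_{B^c}\frac{\rho(x)\rho(y)}{|x-y|^2}\,dydx\leq C\int_0^\infty\rho(t,E_r)\sup_{x\in E_r}\rho(t,B(x,r))\,\frac{dr}{r^3}.
$$
For $r>1/(8\ell)$, the two masses are at most $m$ and $M$. For $r\leq1/(8\ell)$, both sets lie in $\{z:||z|^2-s|\leq8r\}$, and \eqref{annulus} applies. Therefore
$$
I_1\leq Cm\ell^2+Cm\ell\int_0^{1/(8\ell)}\min\left\{\frac\ell r,\|\rho\|_{L^\infty}\right\}dr\leq CU\ell^3\log(e/t).
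$$

For $I_2$ we use H\"older's inequality with $q=\ell+\log(1/t)$. By \eqref{sub} and \eqref{touch}, $(\|\rho\|_{L^\infty}/m)^{1/q}\leq C$. Hence
$$
I_2\leq2Dq\,t^{-\eta}\,m\,(\|\rho\|_{L^\infty}/m)^{1/q}\leq CDU\ell^2t^{-\eta}\log(e/t).
$$

Finally,
$$
I_3=\frac{k_\alpha}2\int_{|z|\leq\delta}\left(\int\rho(x)\big(\zeta(x+z)+\zeta(x-z)-2\zeta(x)\big)dx\right)\frac{dz}{|z|^{2+\alpha}}.
$$
We have $\zeta(x\pm z)\leq(s-|x|^2\mp2x\cdot z)_+$, and $\zeta(x\pm z)=0$ unless $|x|\leq2$. Moreover, $(a+h)_++(a-h)_+$ is nondecreasing in $|h|$. So the inner integral is at most
$$
U(t,s+4|z|)+U(t,s-4|z|)-2U\leq2U(\cosh(4\ell|z|)-1)\leq16U\ell^2|z|^2e^{4\ell\delta}.
$$
Since $e^{4\ell\delta}=T^{-1/2}\leq t^{-\eta}$, we get $I_3\leq CU\ell^2t^{-\eta}$.

Thus $(\log Z)'\leq CD\ell^3t^{-\eta}\log(e/t)$ almost everywhere. The integral over $[0,T]$ is at most $CDT^{1-\eta}\log^4(e/T)$, which is at most $1$ if $T_0$ is small. Then $Z(T)\leq eMe^{-\ell}$ and
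$$
\rho(T,B(0,1/2))\leq4U(T,1/2)\leq4eMe^{-\ell/2}\leq11MT^N.
$$
\end{proof}

The second lemma turns small mass into a pointwise bound.

\begin{lem}\label{pointwise}
Let $0<t\leq1/2$ and $\tau=t^{2+8/\alpha}$. Let $\rho$ solve \eqref{trunc} on $[0,t]$, and assume that $\|u(s)\|_{L^{4/\alpha}}\leq Ds^{-2/\alpha}$ with $D\geq1$. Then, for every $x\in\RR^2$,
$$
\rho(t,x)\leq Ct^{-N_0}\rho(t-\tau,B(x,1/2))+CDt.
$$
\end{lem}

\begin{proof}
Let $g$ be a smooth probability density supported in $B(x,1/4)$, and let $h(s)=S(t,s)^*g$. Backwards in time, $h$ solves the linear equation with drift $-u$. It is therefore a probability density. By \eqref{decay}, with $q'$ the exponent conjugate to $4/\alpha$,
$$
\|h(s)\|_{L^\infty}\leq C(t-s)^{-2/\alpha},\qquad\|h(s)\|_{L^{q'}}\leq C(t-s)^{-1/2}.
$$
Let $0\leq\chi\leq1$ be a smooth cutoff, equal to $1$ on $B(x,1/4)$ and supported in $B(x,1/2)$. We test the equation of $h$ with $\chi$ and use $\tau\leq t/2$:
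$$
\int(1-\chi)h(t-\tau)\leq C\int_{t-\tau}^t\big(1+\|u\|_{L^{4/\alpha}}\|h\|_{L^{q'}}\big)ds\leq CD\tau^{1/2}t^{-2/\alpha}.
$$
By \eqref{sub},
$$
\int g\rho(t)\leq\int h(t-\tau)\rho(t-\tau)\leq C\tau^{-2/\alpha}\rho(t-\tau,B(x,1/2))+CD\tau^{1/2}t^{-4/\alpha}.
$$
Here $\tau^{-2/\alpha}=t^{-N_0}$ and $\tau^{1/2}t^{-4/\alpha}=t$. Letting $g\to\delta_x$ finishes the proof.
\end{proof}

\subsection{Construction of the solution}
Let $\theta$ solve \eqref{reg} with datum $\mu_\epsilon$. By Proposition \ref{compact}, it suffices to prove \eqref{layer}. Constants may now depend on $\mu$, and all times are at most $1/2$. By \eqref{CZ} and \eqref{decay},
\begin{equation}\label{ubound}
\|u(t)\|_{L^q}\leq C_q\,t^{-\frac2\alpha(1-\frac1q)},\qquad1<q<\infty.
\end{equation}
In Steps 1--3 we treat case (1). The equation is invariant under $\theta\mapsto R^{\alpha-1}\theta(R^\alpha t,Rx)$. We may therefore assume that the supports of $\mu^\pm$ are at distance at least $20$. Let $d_\pm$ be the distance to the support of $\mu^\pm$.

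\textbf{Step 1: Decomposition.} Let $\rho^\pm$ solve \eqref{trunc} with the drift $u=K_\epsilon*\theta$ and data $\mu^\pm_\epsilon$. The remainder $w=\theta-\rho^++\rho^-$ satisfies
$$
\pat w+u\cdot\nabla w+\Lambda^\alpha w=J*(\rho^+-\rho^-),\qquad w(0)=f_\epsilon.
$$
The right-hand side is bounded in $L^1\cap L^\infty$. With $\eta=\max\{\frac12,\frac2{\alpha p}\}<1$, \eqref{decay} gives
\begin{equation}\label{wbound}
\|w(t)\|_{L^1}\leq C,\qquad\|w(t)\|_{L^\infty}\leq Ct^{-\eta}.
\end{equation}

\textbf{Step 2: Bootstrap.} We claim that there is $T_1>0$, independent of $\epsilon$, such that
\begin{equation}\label{boot}
\rho^\pm(t,x)\leq1\quad\text{whenever }d_\pm(x)\geq5
\end{equation}
for $t\leq T_1$. Initially $\rho^\pm$ vanishes on $\{d_\pm\geq1\}$, and $\rho^\pm$ is continuous in time with values in $L^\infty$. So it is enough to assume \eqref{boot} on $[0,T^*]$, with $T^*\leq T_1$, and to improve it. By symmetry we only consider $\rho^+$.

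Write $u=K_\epsilon*\rho^++v$ with $v=K_\epsilon*(w-\rho^-)$. The function $\rho^-\mathbf 1_{\{d_-<5\}}$ is supported at distance at least $5$ from the compact set $\{d_+\leq10\}$, so it induces a bounded velocity there. The functions $\rho^-\mathbf 1_{\{d_-\geq5\}}$ and $w$ are controlled by \eqref{boot} and \eqref{wbound}. By \eqref{CZ},
\begin{equation}\label{vbound}
\|v(t)\|_{L^q(\{d_+\leq10\})}\leq Cq\,t^{-\eta},\qquad q\geq2,\quad t\leq T^*.
\end{equation}
If $T_1$ is small, Lemma \ref{hole} applies at every $x_0$ in the compact layer $\Sigma=\{2\leq d_+\leq4\}$, with any final time $t\leq T^*$. A finite covering gives $\rho^+(t,\Sigma)\leq Ct^N$.

Let $0\leq\chi\leq1$ be smooth, with $\chi=0$ on $\{d_+\leq5/2\}$ and $\chi=1$ on $\{d_+\geq7/2\}$. Both $\nabla\chi$ and $L\chi$ are supported in $\Sigma$. By the Cauchy-Schwarz inequality, \eqref{sub} and \eqref{ubound},
$$
\frac d{dt}\int\chi\rho^+dx\leq C\int_\Sigma\rho^+(1+|u|)\,dx\leq Ct^{\frac N2-\frac2\alpha}=Ct^{N_0+1}.
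$$
Hence $\rho^+(t,\{d_+\geq4\})\leq Ct^{N_0+1}$. Lemma \ref{pointwise} now gives
\begin{equation}\label{far}
\rho^+(t,x)\leq Ct\quad\text{whenever }d_+(x)\geq5.
\end{equation}
The constant does not depend on $\epsilon$, $T^*$ or $T_1$. Choosing $CT_1\leq1/2$ proves the claim.

\textbf{Step 3: The initial layer.} Fix $x_0$ and $T\leq T_1$. If $d_+(x_0)>8$, then \eqref{far} gives $|\phi*(\rho^+(T)-\rho^+(0))(x_0)|\leq CT$. If $d_+(x_0)\leq8$, we apply Lemma \ref{lemtest} to $\rho^+$. By \eqref{Nlog}, and by \eqref{vbound} with $q=2+\log(1/t)$,
$$
\left|\int\psi_t\pat\rho^+dx\right|\leq|\cN_\epsilon(\rho^+,\psi_t)|+C\int_{B(x_0,2)}\rho^+|v|\,dx+C\leq CAt^{-\eta}\log(e/t).
$$
With $A=160MT^{-(1-\eta)/2}$, we obtain in both cases
$$
|\phi*(\rho^+(T)-\rho^+(0))(x_0)|\leq CT^{(1-\eta)/2}\log(e/T).
$$
The same holds for $\rho^-$. For the remainder, \eqref{ubound} and \eqref{wbound} give
\begin{equation}\label{wlayer}
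\left|\frac d{dt}\phi*w(x_0)\right|\leq C+C\|w\|_{L^\infty}\|u\|_{L^q}\leq C_q\,t^{-\eta-\frac2\alpha(1-\frac1q)}.
\end{equation}
This is integrable when $q$ is close to $1$. Thus \eqref{layer} holds.

\textbf{Step 4: Integrable data.} In case (2), given $a>0$, write $\mu=f+g$ with $f\in L^1\cap L^\infty$ and $\|g\|_{L^1}\leq a$. The function $w=S(t,0)f_\epsilon$ satisfies \eqref{wbound}, and hence \eqref{wlayer}. Moreover $\|\theta-w\|_{L^1}\leq a$ at all times. The upper limit in \eqref{layer} is therefore at most $a$, and $a$ is arbitrary.

\section{Proof of Theorem \ref{dirac}: The Dirac mass}\label{sec7}
We follow the symmetrization argument of \cite{GGL}. Two changes are needed: $P_t$ has no second moment, and the bound \eqref{Ncrude} need not be integrable at $t=0$.

By \eqref{modulus} and Proposition \ref{compact}, every subsequence of $\theta_n$ has a further subsequence converging to a weak solution $\theta\geq0$ with datum $m\delta_0$. We must show that $\theta(t)=mP_t$. Passing to the limit in \eqref{rearr}, we have
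\begin{equation}\label{conc}
\int_E\theta(t)\,dx\leq m\int_{B(0,r)}P_t\,dx\quad\text{whenever }|E|=\pi r^2.
\end{equation}
In particular, $W(t,r)=\int_{B(0,r)}(mP_t-\theta(t))\,dx$ is nonnegative.

\textbf{Step 1: A bound away from the origin.} Write $\theta_n=\rho_n+w_n$, where $\rho_n$ solves \eqref{trunc} with the drift and the datum of $\theta_n$. As in section \ref{sec6}, $w_n$ is bounded in $L^1\cap L^\infty$, so $\|K_{\epsilon_n}*w_n\|_{L^q}\leq Cq$ for $q\geq2$. Fix a small $t>0$. For large $n$, the mass of $\theta_n(0)$ outside $B(0,1)$ is at most $(t/2)^{2N}$. Lemma \ref{hole} at time $t-\tau$ and Lemma \ref{pointwise} then give $\rho_n(t,x)\leq Ct$ for $|x|\geq2$. Letting $n\to\infty$, and using \eqref{bounds} for larger times, we conclude that
\begin{equation}\label{outside}
\theta(t,x)\leq C\quad\text{for }|x|\geq2,\ 0<t\leq T.
\end{equation}

\textbf{Step 2: A truncated second moment.} Let $\omega>0$ be smooth, with $\omega=1$ on $[0,1]$ and $\omega(r)=r^{-3}$ for $r\geq2$. For $R\geq1$ set
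$$
\varphi_R(x)=\int_{|x|}^\infty r\,\omega(r/R)\,dr=R^2\varphi_1(x/R).
$$
The function $\Lambda^\alpha\varphi_1$ is smooth, radial and vanishes at infinity. Its gradient is $O(|x|)$ at the origin. Splitting \eqref{lap} at $|z|=|x|/2$ shows that it is $O(|x|^{-2-\alpha}\log|x|)$ at infinity, where $|\nabla\varphi_1|=|x|^{-2}$. By scaling,
\begin{equation}\label{phiR}
|\nabla\Lambda^\alpha\varphi_R|\leq C|\nabla\varphi_R|,\qquad\|D^2\varphi_R\|_{L^\infty}\leq C.
\end{equation}
For the radial functions $h=\varphi_R$ and $h=\Lambda^\alpha\varphi_R$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int h\,(mP_t-\theta(t))\,dx=-\int_0^\infty h'(r)W(t,r)\,dr.
\end{equation}
Let $y_R(t)\geq0$ be this quantity for $h=\varphi_R$. Then $y_R(t)\to0$ as $t\to0$.

The function $\varphi_R$ is a limit in $W^{2,\infty}$ of test functions, so we may use it in Definition \ref{weaksol}. By \eqref{phiR}, \eqref{fubini} and $W\geq0$,
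$$
y_R'\leq Cy_R+|\cN_0(\theta,\varphi_R)|.
$$
On $B(0,R)$, $\varphi_R$ is a constant minus $|x|^2/2$. So the kernel of $\cN_0(\theta,\varphi_R)$ vanishes when both variables lie in this disc. For $R\geq3$, \eqref{outside} gives
$$
|\cN_0(\theta,\varphi_R)|\leq C\int_{|x|\geq R}\theta(x)\int\frac{\theta(y)}{|x-y|}\,dy\,dx\leq C\int_{|x|\geq R}\theta\,dx.
$$

\textbf{Step 3: Conclusion.} By Gronwall's inequality and dominated convergence,
$$
\int_0^RrW(t,r)\,dr\leq y_R(t)\leq Ce^{CT}\int_0^T\int_{|x|\geq R}\theta\,dxdt'\longrightarrow0\quad\text{as }R\to\infty.
$$
Hence $W\equiv0$. By \eqref{conc}, each disc $B(0,r)$ then maximizes $\int_E\theta(t)\,dx$ among the sets of the same area. This forces $\theta(t)$ to be radial and nonincreasing, and $W\equiv0$ gives $\theta(t)=mP_t$. The uniqueness statement follows by applying the result to the time translates $\theta(\cdot+1/n)$ of a given solution on $[0,T']$, for every $T'<T$.

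\section{Proof of Theorem \ref{vortices}: Point vortices}\label{sec8}
\textbf{Step 1: Upper bound.} Fix a unit vector $e$, $b\in\RR$ and $\kappa>0$. Define
$$
U(t,s)=\int(s-x\cdot e)_+\,d\mu_t,\qquad V(t)=\max_{s\in\RR}\left(U(t,s)-\frac\kappa2(s-b)^2\right).
$$
Then $V$ is locally Lipschitz and $0\leq V(t)-U(t,b)\leq1/(2\kappa)$. At a maximizer $s$, the argument used with \eqref{second} gives
$$
\mu_t(\{|x\cdot e-s|\leq r\})\leq4\kappa r\quad\text{for all }r>0.
$$
In particular, every vortex is at distance at least $1/(4\kappa n)$ from the line $x\cdot e=s$, and $U(\cdot,s)$ is differentiable at $t$. Pairs of vortices on the same side of the line cancel. So, for almost every $t$,
\begin{align*}
|V'(t)|=|\pat U(t,s)|&\leq\frac C{n^2}\sum_{x_i\cdot e<s<x_j\cdot e}|x_i-x_j|^{-1-\beta}\\
&\leq C\int_{1/(4\kappa n)}^\infty\min\{4\kappa r,1\}^2\frac{dr}{r^{2+\beta}}\leq C\kappa^{1+\beta}L_n.
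\end{align*}
Thus $d(\mu_t,\mu_0)\leq1/(2\kappa)+C\kappa^{1+\beta}L_nt$, and we take $\kappa=(L_nt)^{-1/(2+\beta)}$.

\textbf{Step 2: Lower bound.} Minimize $\sum_{i<j}(a_j-a_i)^{-\beta}+\sum_ia_i^2$ over real numbers $a_1<\dots<a_n$, and dilate the minimizer so that $\frac1n\sum_i|a_i|=1$. For some $\Omega>0$,
\begin{equation}\label{needle}
\frac1n\sum_{j\neq i}\frac{a_i-a_j}{|a_i-a_j|^{2+\beta}}=\Omega a_i,\qquad i=1,\dots,n.
\end{equation}
Hence $\sum_ia_i=0$, and under \eqref{pv} the points $(a_i,0)$ rotate rigidly with angular speed $\beta c_\beta\Omega$. Let $t_*=\pi/(2\beta c_\beta\Omega)$ be the time of a quarter turn. The choice $e=(1,0)$, $s=0$ shows that $d(\mu_{t_*},\mu_0)\geq1/2$.

It remains to bound $\Omega$ from below. Let $h(a)=\max\{-2,\min\{a,2\}\}$. Multiplying \eqref{needle} by $h(a_i)/n$ and summing, we get
$$
2\Omega\geq\frac1{n^2}\sum_{i<j}\frac{h(a_j)-h(a_i)}{(a_j-a_i)^{1+\beta}}\geq\frac1{n^2}\sum_{-2\leq a_i<a_j\leq2}(a_j-a_i)^{-\beta}.
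$$
The number $k$ of points in $[-2,2]$ is larger than $n/2$. For $1\leq l\leq k/2$, the $k-l$ differences $a_{i+l}-a_i$ between such points add up to at most $4l$. By Jensen's inequality,
$$
2\Omega\geq\frac1{n^2}\sum_{1\leq l\leq k/2}\frac{(k-l)^{1+\beta}}{(4l)^\beta}\geq c\,n^{\beta-1}\sum_{l=1}^nl^{-\beta}\geq cL_n.
$$
So $L_nt_*\leq C$, which gives the lower bound at time $t_*$. The scaling $x\mapsto Rx$, $t\mapsto R^{2+\beta}t$ preserves \eqref{pv} and multiplies $d$ by $R$. This gives the lower bound for every $t>0$. Finally, $L_n$ is bounded if and only if $\beta<1$.

\appendix
\section{The linear drift-diffusion equation}\label{app}
The following facts are well known (see Carlen \& Loss \cite{CL} and \cite{GGL} for the Laplacian). For a set $E$ of finite measure, $E^*$ is the centered disc with the same area.

\begin{lem}
Let $u$ be a regular drift. Then $S(t,s)$ preserves nonnegativity and the integral, and satisfies \eqref{decay}. For $0\leq g\in X$,
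\begin{equation}\label{rearr}
\int_ES(t,s)g\,dx\leq\|g\|_{L^1}\int_{E^*}P_{t-s}\,dx.
\end{equation}
\end{lem}

\begin{proof}
Divide $[s,t]$ into intervals of length $\tau$. On each of them, first transport by the flow of $u$ and then convolve with $P_\tau$. Each step preserves nonnegativity and contracts every $L^p$ norm. Along a regular solution, the error of one step is $o(\tau)$ in $L^2$, so the scheme converges to $S(t,s)g$. This gives nonnegativity and \eqref{decay} for $p=q$. Testing the equation with large cutoffs shows that the integral is conserved.

For $h\geq0$ and a radial nonincreasing $H\geq0$, write $h\prec H$ if $\int_Eh\leq\int_{E^*}H$ for all $E$. This relation is unchanged when $h$ is composed with an area-preserving flow. Let $h^*$ be the symmetric decreasing rearrangement of $h$. The functions $P_\tau$ and $P_\tau*\mathbf 1_{E^*}$ are radial and nonincreasing. If $h\prec H$, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} and the layer cake formula give
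$$
\int_EP_\tau*h\leq\int h^*\,(P_\tau*\mathbf 1_{E^*})\leq\int H\,(P_\tau*\mathbf 1_{E^*})=\int_{E^*}P_\tau*H.
$$
That is, $P_\tau*h\prec P_\tau*H$. The output of the first step is an average of translates of $\|g\|_{L^1}P_\tau$, so it is dominated by $\|g\|_{L^1}P_\tau$ in this sense. Induction and the limit $\tau\to0$ prove \eqref{rearr}.

Letting $|E|\to0$, we find $\|S(t,s)g\|_{L^\infty}\leq P_{t-s}(0)\|g\|_{L^1}=C(t-s)^{-2/\alpha}\|g\|_{L^1}$. The other cases of \eqref{decay} follow by interpolation.
\end{proof}

\end{document}
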